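\documentclass[11pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
    \newtheorem{theorem}{Theorem}
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{corollary}[theorem]{Corollary}
    \newtheorem{observation}{Observation}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{cite}

\title{A Short Proof of the Decomposition Theorem\\ for Triangle-Free 2-Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A (simple) 2-matching is called triangle-free if none of its cycles has length $3$.
Kobayashi and Noguchi proved that the symmetric difference of two triangle-free 2-matchings splits into alternating trails, each of which can be exchanged in either 2-matching without losing feasibility.
This theorem validates a local search PTAS for the maximum triangle-free 2-matching problem.
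Its known proofs rely on a series of graph transformations or on a special treatment of dense subgraphs.
In this paper, we give a short proof that needs neither.
We cut the symmetric difference into alternating trails of length at most three, by an induction whose only step deletes both endpoints of an edge, and then concatenate these trails for as long as possible.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be an undirected graph.
A \emph{(simple) 2-matching} is a set $M\subseteq E$ in which every vertex has degree at most $2$.
A \emph{triangle} is the edge set of a cycle of length $3$, and $M$ is \emph{triangle-free} if no triangle is a subset of $M$.
The background of this paper is the following problem.
\medskip

\noindent\underline{{\sc Triangle-Free 2-Matching}}\ \ \
Among the triangle-free 2-matchings of a given simple graph, find one with the most edges.
\medskip

The problem can be solved in polynomial time by the algorithms of Hartvigsen~\cite{Har84,Har24} and Paluch~\cite{Pal}, both of which take considerable effort to verify.
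Bosch-Calvo, Grandoni, and Jabal Ameli~\cite{BGA} showed that plain local search is already a PTAS.
Their algorithm starts from $M=\emptyset$.
As long as there is a trail $P$ with at most $2/\varepsilon$ edges for which the symmetric difference $M\bigtriangleup P$ is a larger triangle-free 2-matching, it replaces $M$ with $M\bigtriangleup P$.
Kobayashi and Noguchi~\cite{KN} reduced the analysis of this algorithm to the theorem below, in which a trail is \emph{alternating} if its edges lie in $A_1\setminus A_2$ and in $A_2\setminus A_1$ by turns.

\begin{theorem}[Decomposition theorem~\cite{KN}]
\label{thm:main}
For any two triangle-free 2-matchings $A_1$ and $A_2$ of a simple graph, $A_1\bigtriangleup A_2$ has a partition $\mathcal{P}$ into alternating trails such that both $A_1\bigtriangleup P$ and $A_2\bigtriangleup P$ are triangle-free 2-matchings for every $P\in\mathcal{P}$.
\end{theorem}

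The contribution of this paper is a short and self-contained proof of Theorem~\ref{thm:main}.
It also covers the general version in~\cite[Theorem~4]{KN}, where self-loops are allowed and only a prescribed set of triangles is forbidden.
We first recall, following~\cite{BGA,KN}, how the theorem yields the PTAS.

\begin{corollary}[\cite{BGA}]
\label{cor:PTAS}
For every fixed $\varepsilon>0$, the above local search is a polynomial-time $(1-\varepsilon)$-approximation algorithm for {\sc Triangle-Free 2-Matching}.
\end{corollary}

\begin{proof}
There are at most $|V|$ improvements, and each search takes $|V|^{O(1/\varepsilon)}$ time.
Let $O$ be an optimal solution, suppose that $|M|<(1-\varepsilon)|O|$, and apply Theorem~\ref{thm:main} to $O$ and $M$.
The numbers $|M\bigtriangleup P|-|M|$ for $P\in\mathcal{P}$ are at most $1$ and sum to $|O|-|M|$, so more than $\varepsilon|O|$ of the trails improve $M$.
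These trails have at most $2|O|$ edges in total, so one of them has at most $2/\varepsilon$ edges.
Hence the algorithm does not stop at $M$.
\end{proof}

We are aware of two earlier proofs of Theorem~\ref{thm:main}.
The original one~\cite{KN} is an induction on the number of forbidden triangles with three main reductions, each having two subcases.
Each reduction contracts an edge or rewires a 2-matching.
The trails of the new instance are then lifted back, and their degrees and triangles are checked again.
The second proof is due to Paluch~\cite[Section~3]{Pal}.
It first treats certain dense subgraphs on four and five vertices, and then grows trails under two rules, steering around the configurations in which the rules would conflict.
It also controls the order in which a trail visits the edges of a triangle, which her algorithm needs and which we do not address.

Our proof separates the triangle constraint from the degree constraint.
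We find a partition into trails of length at most three such that no 2-matching obtained by exchanging some of them has a new triangle (Lemma~\ref{lem:short}).
This property survives arbitrary concatenation of trails, and concatenation alone takes care of the degrees (Lemma~\ref{lem:concat}).
To find the short trails, we choose an edge $uv$, group the edges around it so that no new triangle can pass through $u$ or $v$, and delete $u$ and $v$.
Since the smaller instance is an induced subgraph, nothing has to be lifted back.

Several ingredients come from earlier work.
Alternating trails of length at most three serve as building blocks in~\cite{BGA}, where they are called chunks.
The particular short trails that we use, and the priority among the choices of $uv$, correspond to Cases 2--4 of~\cite{KN}.
Keeping two edges of a triangle together on one trail is also the basis of~\cite{Pal}, and Lemma~\ref{lem:concat} is a standard argument (cf.~\cite[Lemma~3]{KN}).
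The new points are the statement of Lemma~\ref{lem:short} and its proof by vertex deletion.

\paragraph{Related Study}
Triangle-free 2-matchings provide starting solutions in approximation algorithms for the minimum 2-edge-connected~\cite{KN23,BGGHJL} and 2-vertex-connected~\cite{JKN} spanning subgraph problems.
For the weighted version of {\sc Triangle-Free 2-Matching}, Bosch-Calvo, Grandoni, Kobayashi, and Noguchi~\cite{BGKN} obtained a PTAS through graph transformations in the style of~\cite{KN}.

If all cycles of length at most $k$ are forbidden, the unweighted problem is NP-hard for $k\ge 5$, by a result of Papadimitriou reported in~\cite{CP}.
For $k=4$, Noguchi and Terao~\cite{NT} recently gave a PTAS.
Their analysis also applies when only triangles are forbidden, but it uses improving sets of size $2^{O(1/\varepsilon)}$ and does not give a decomposition into trails.

\section{Preliminary}
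From now on, $G=(V,E)$ is a graph without parallel edges, in which self-loops are allowed.
We write $d_F(v)$ for the degree of $v$ in an edge set $F$, to which a self-loop contributes $2$.
A \emph{trail} is a walk that repeats no edge; it may be closed, and we also regard it as an edge set.
Given a set $\mathcal{T}$ of triangles, an edge set is \emph{$\mathcal{T}$-free} if no member of $\mathcal{T}$ is a subset of it.

Let $A_1$ and $A_2$ be 2-matchings in $G$.
We call the edges of $A_1\setminus A_2$ \emph{red}, those of $A_2\setminus A_1$ \emph{blue}, and those of $A_1\cap A_2$ \emph{common}.
A triangle is \emph{bichromatic} if it has both a red edge and a blue edge.

For a partition $\mathcal{P}$ of $A_1\bigtriangleup A_2$, a \emph{$\mathcal{P}$-mixture} is an edge set that consists of all common edges and, for each $P\in\mathcal{P}$, either exactly the red edges of $P$ or exactly the blue edges of $P$.
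This notion is symmetric in $A_1$ and $A_2$.
The $\mathcal{P}$-mixtures are the sets $A_1\bigtriangleup S$, where $S$ is a union of members of $\mathcal{P}$, and they include $A_1\bigtriangleup P$ and $A_2\bigtriangleup P$ for every $P\in\mathcal{P}$.

The following lemma handles the degree constraint.

\begin{lemma}
\label{lem:concat}
For every partition $\mathcal{Q}$ of $A_1\bigtriangleup A_2$ into alternating trails, there is a partition $\mathcal{P}$ of $A_1\bigtriangleup A_2$ into alternating trails such that every $\mathcal{P}$-mixture is both a $\mathcal{Q}$-mixture and a 2-matching.
\end{lemma}

\begin{proof}
Start from $\mathcal{Q}$.
As long as one trail ends at some vertex with a red edge and another trail ends at the same vertex with a blue edge, concatenate the two.
Let $\mathcal{P}$ be the result.
Its members are unions of members of $\mathcal{Q}$, so every $\mathcal{P}$-mixture is a $\mathcal{Q}$-mixture.

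Fix a vertex $v$, and put $\delta(P):=d_{P\cap A_2}(v)-d_{P\cap A_1}(v)$ for $P\in\mathcal{P}$.
Each passage of $P$ through $v$ contributes $0$ to $\delta(P)$.
Hence $P$ ends at $v$ with a blue edge if $\delta(P)>0$, and with a red edge if $\delta(P)<0$.
As no concatenation is possible, the numbers $\delta(P)$ are all nonnegative or all nonpositive.
The degree of $v$ in a $\mathcal{P}$-mixture is $d_{A_1}(v)$ plus the sum of some of these numbers.
It therefore lies between $d_{A_1}(v)$ and $d_{A_1}(v)+\sum_{P\in\mathcal{P}}\delta(P)=d_{A_2}(v)$, and is at most $2$.
\end{proof}

We also use the fact that a triangle exhausts the degrees of its vertices in a 2-matching.

\begin{observation}
\label{obs:component}
If a 2-matching $M$ contains a triangle $T$, then every edge of $M$ incident to a vertex of $T$ belongs to $T$.
\end{observation}

\section{Proof of Theorem~\ref{thm:main}}
We prove the theorem in the following form, whose second assertion is~\cite[Theorem~4]{KN}.

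\begin{theorem}
\label{thm:general}
For any 2-matchings $A_1$ and $A_2$ in $G$, there is a partition $\mathcal{P}$ of $A_1\bigtriangleup A_2$ into alternating trails such that every $\mathcal{P}$-mixture is a 2-matching with no bichromatic triangle.
In particular, if $A_1$ and $A_2$ are $\mathcal{T}$-free for a set $\mathcal{T}$ of triangles, then $A_1\bigtriangleup P$ and $A_2\bigtriangleup P$ are $\mathcal{T}$-free 2-matchings for every $P\in\mathcal{P}$.
\end{theorem}

The next lemma handles the triangle constraint.

\begin{lemma}
\label{lem:short}
For any 2-matchings $A_1$ and $A_2$ in $G$, there is a partition $\mathcal{Q}$ of $A_1\bigtriangleup A_2$ into alternating trails of length at most three such that no $\mathcal{Q}$-mixture that is a 2-matching contains a bichromatic triangle.
\end{lemma}

\begin{proof}
We use induction on $|V|$.
If $A_1\cup A_2$ contains no bichromatic triangle, then the partition into single edges works, so assume that it contains one.
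Call a vertex $x$ an \emph{apex} of a red or blue edge $uv$ if $xu$, $xv$, and $uv$ form a triangle in which $xu$ and $xv$ both have the color opposite to that of $uv$.
An edge has at most two apexes.
Choose an edge $uv$ as follows (see Figure~\ref{fig:choice}).
\begin{enumerate}
\item[(a)] If there is a common edge other than a self-loop, let $uv$ be such an edge.
\item[(b)] Otherwise, the bichromatic triangle shows that some edge has an apex.
Among the edges that have one, let $uv$ have the fewest apexes.
By symmetry, assume that $uv$ is blue.
Let $\{x,y\}$ be its set of apexes, where possibly $x=y$, and let $L$ be the alternating trail $xu,uv,vy$.
\end{enumerate}
Let $\mathcal{Q}'$ be the partition given by the induction hypothesis for the restrictions of $A_1$ and $A_2$ to $G-\{u,v\}$.
We obtain $\mathcal{Q}$ by adding to $\mathcal{Q}'$
\begin{enumerate}
\item[(i)] the trail $L$, if $uv$ was chosen by (b);
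\item[(ii)] every path $uw,wv$ with one red edge and one blue edge; and
\item[(iii)] every remaining red or blue edge incident to $u$ or $v$, as a trail of length one.
\end{enumerate}
These trails are edge-disjoint, because the middle vertices of the paths in (ii) are distinct and are not apexes of $uv$.

Suppose that a $\mathcal{Q}$-mixture $M$ is a 2-matching and contains a bichromatic triangle $T$.
The restriction of $M$ to $G-\{u,v\}$ is a 2-matching and a $\mathcal{Q}'$-mixture, so $T$ passes through $u$ or $v$.

\paragraph{Case 1.}
Suppose that $uv\in M$.
By Observation~\ref{obs:component}, $T=\{uv,uw,wv\}$ for some vertex $w$.
Since both $uw$ and $wv$ are in $M$, they do not form a path of type (ii).
As $T$ is bichromatic, $uv$ cannot be common.
So $uv$ was chosen by (b), and $T$ has no common edge.
It follows that $uw$ and $wv$ are both red, that is, $w\in\{x,y\}$.
But then $M$ contains $xu$ or $vy$ together with $uv$, which are edges of $L$ of different colors, a contradiction.

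\paragraph{Case 2.}
Suppose that $uv\notin M$.
Then $uv$ was chosen by (b), and $M$ contains the red edges $xu$ and $vy$ of $L$.
By the symmetry between $(u,x)$ and $(v,y)$, assume that $T$ passes through $u$.
By Observation~\ref{obs:component}, $T=\{ux,uw,xw\}$ for some vertex $w$.
The triangle $T$ avoids $v$ because $uv\notin M$, and then it avoids $y$ because $vy\in M\setminus T$.
Thus $u,v,x,y,w$ are distinct, and in particular $uv$ has two apexes.

The red cycle $ux,xv,vy,yu$ exhausts the degrees of $u$ and $x$ in $A_1$, so $uw$ and $xw$ are blue.
Hence $w$ is an apex of $ux$.
It is the only one, since the only other blue edge at $u$ is $uv$, and $xv$ is red.
So $ux$ has fewer apexes than $uv$, contrary to the choice in (b).
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[
  vx/.style={circle,fill=black,inner sep=1.5pt},
  re/.style={red!80!black},
  bl/.style={blue!80!black,dashed},
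  inL/.style={line width=1.6pt}]
\begin{scope}
  \node[vx,label=left:{$u$}] (u) at (0,0) {};
  \node[vx,label=right:{$v$}] (v) at (1.8,0) {};
  \node[vx,label=below:{$w$}] (w) at (0.9,-1.1) {};
  \draw[double] (u)--(v);
  \draw[re] (u)--(w);
  \draw[bl] (w)--(v);
  \node at (0.9,-2.1) {common edge};
\end{scope}
\begin{scope}[xshift=4.5cm]
  \node[vx,label=left:{$u$}] (u) at (0,0) {};
  \node[vx,label=right:{$v$}] (v) at (1.8,0) {};
  \node[vx,label=above:{$x=y$}] (x) at (0.9,1.1) {};
  \node[vx,label=below:{$w$}] (w) at (0.9,-1.1) {};
  \draw[bl,inL] (u)--(v);
  \draw[re,inL] (u)--(x);
  \draw[re,inL] (x)--(v);
  \draw[re] (u)--(w);
  \draw[bl] (w)--(v);
  \node at (0.9,-2.1) {one apex};
\end{scope}
\begin{scope}[xshift=9.5cm]
  \node[vx,label=left:{$u$}] (u) at (0,0) {};
  \node[vx,label=right:{$v$}] (v) at (1.8,0) {};
  \node[vx,label=above:{$x$}] (x) at (0.9,1.1) {};
  \node[vx,label=below:{$y$}] (y) at (0.9,-1.1) {};
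  \node[vx,label=above:{$w$}] (w) at (-0.8,1.1) {};
  \draw[bl,inL] (u)--(v);
  \draw[re,inL] (x)--(u);
  \draw[re,inL] (v)--(y);
  \draw[re] (x)--(v);
  \draw[re] (u)--(y);
  \draw[bl] (u)--(w);
  \draw[bl] (w)--(x);
  \node at (0.9,-2.1) {two apexes};
\end{scope}
\end{tikzpicture}
\caption{The choice of $uv$. Red edges are solid, blue edges are dashed, and the thick edges form $L$. In the left and middle pictures, $uw,wv$ is a path of type (ii). The right picture shows the configuration excluded in Case 2.}
\label{fig:choice}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\mathcal{Q}$ from Lemma~\ref{lem:short}, and obtain $\mathcal{P}$ from it by Lemma~\ref{lem:concat}.
Every $\mathcal{P}$-mixture is a 2-matching and a $\mathcal{Q}$-mixture, so it has no bichromatic triangle.
Each of its triangles therefore lies in $A_1$ or in $A_2$.
The second assertion follows because $A_1\bigtriangleup P$ and $A_2\bigtriangleup P$ are $\mathcal{P}$-mixtures.
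\end{proof}

Theorem~\ref{thm:main} is the special case in which $G$ is simple and every triangle belongs to $\mathcal{T}$.

\section{Concluding Remarks}
We have derived the decomposition theorem from a partition into trails of length at most three.
This length cannot be lowered.
Indeed, let $A_1$ be a cycle of length $4$ and let $A_2$ consist of one of its chords.
If all trails have length at most two, then the trail through the chord misses both red edges of one of the two triangles, and that triangle is itself a mixture.

Since Theorem~\ref{thm:general} applies to every $\mathcal{T}$, the proof of Corollary~\ref{cor:PTAS} also recovers the following result.

\begin{corollary}[\cite{KN}]
Maximizing the size of a $\mathcal{T}$-free 2-matching admits a PTAS, where the set $\mathcal{T}$ of triangles is part of the input.
\end{corollary}

Lemma~\ref{lem:short} allows the short trails to be combined in any way that respects the degrees.
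It would be interesting to see how far this freedom simplifies the analysis of the weighted PTAS in~\cite{BGKN}.

\end{document}
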